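# A short proof of the Diamond–Kassaei theorem on cones of weights of Goren–Oort strata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diamond and Kassaei determined the cone of weights of mod $p$ Hilbert modular forms on every Goren–Oort stratum. Their proof rests on the Tian–Xiao description of the strata as $(\mathbb P^1)^r$-bundles over quaternionic Shimura varieties, and on the previously known case of admissible strata. We give a short proof of the full theorem that uses neither. The generators of the cone come from dividing the square of Verschiebung by $p$. The inequalities come from cutting a stratum down to a curve and from a minimum argument.

## 1. Introduction

### The theorem

Let $F$ be a totally real field of degree $d>1$, and let $p$ be any prime unramified in $F$. Let $X/\overline{\mathbb F}_p$ be a PEL Hilbert modular variety for $F$ of sufficiently small level prime to $p$, as in [DK, §2]. (That paper works over a finite field; extending scalars does not change the cones.)

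Frobenius $\sigma$ permutes $\mathbb B=\operatorname{Hom}(\mathcal O_F,\overline{\mathbb F}_p)$. We write $\beta+i$ for $\sigma^i\beta$, and $m_\beta$ for the length of the orbit of $\beta$.

The Hodge bundle is a sum of line bundles $\omega_\beta$, for $\beta\in\mathbb B$. For $\kappa=\sum k_\beta e_\beta\in\mathbb Z^{\mathbb B}$, a *form of weight $\kappa$* on a scheme over $X$ is a section of the pullback of $\omega^\kappa=\bigotimes\omega_\beta^{k_\beta}$. Put
$$h_\beta=pe_{\beta-1}-e_\beta,\qquad b_\beta=pe_{\beta-1}+e_\beta .$$
The partial Hasse invariant $\mathbf h_\beta$ is a form of weight $h_\beta$ on $X$. For $T\subseteq\mathbb B$, the *Goren–Oort stratum* $X_T$ is the common zero scheme of the $\mathbf h_\tau$ with $\tau\in T$. Its *cone of weights* $\mathcal C_T$ is the $\mathbb Q_{\ge0}$-span of the weights of nonzero forms on $X_T$.

Put $S=\mathbb B\setminus T$. If the orbit of $\alpha\in\mathbb B$ meets $S$, let $\mu_\alpha$ be the least $i>0$ with $\alpha+i\in S$, and put
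$$\alpha^+=\alpha+\mu_\alpha,\qquad \epsilon(\alpha)=(-1)^{\mu_\alpha-1}.$$
Call $\beta\in S$ *positive* or *negative* according to the sign $\epsilon(\beta)$. The negative elements form the set denoted $\tilde T-T$ in [DK].

For $\beta\in S$, let $n_\beta$ be the least $i>0$ such that $\beta+i$ is a positive element of $S$. If there is none, let $n_\beta=m_\beta$. Put
$$\beta^*=\beta+n_\beta\in S,\qquad f_\beta=\epsilon(\beta)p^{n_\beta}e_\beta-e_{\beta^*}.$$

**Theorem** (Diamond–Kassaei [DK, Theorem 7.6]). *For every $T\subseteq\mathbb B$, the cone $\mathcal C_T$ equals*
$$\mathcal D_T:=\sum_{\beta\in S}\mathbb Q_{\ge0}\,f_\beta+\sum_{\tau\in T}\mathbb Q\,b_\tau .$$
*Each connected component of $X_T$ has this same cone of weights.*

Diamond and Kassaei also describe $\mathcal D_T$ by a larger set of generators. We recover that description in §7.

### Previous results

The case $T=\emptyset$ is due independently to Diamond–Kassaei [DK1] and Goldring–Koskivirta [GK]; see [DK2] for ramified $p$. The paper [GK] also treats the *admissible* strata, those with no negative elements. Koskivirta [Ko, Theorem B] gave an upper bound for every $\mathcal C_T$, which is in general larger than $\mathcal D_T$.

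To my knowledge, the only previous proof of the full theorem is the one in [DK]. It uses the Tian–Xiao theorem [TX] that $X_T$ is a $(\mathbb P^1)^r$-bundle over a quaternionic Shimura variety, together with identifications of line bundles taken from the proof of that theorem. These are used both to construct forms of weight $f_\beta$ and to prove vanishing along the fibres. The upper bound is then an induction whose base is the admissible case. It needs a separate lemma for a case in which Iwahori level appears.

### What is new

The proof is new. It uses no other Shimura variety, no fibration, no family of isogenies and no earlier theorem on cones of weights. After some linear algebra (§3), it has three steps.

1. We construct a form $\mathbf f_\beta$ of weight $f_\beta$ directly on $X_T$ (§4).
2. We cut $X_T$ by all but one of these forms and compare degrees on the resulting curve (§5). This shows at once that the forms are nonzero and that the inequalities previously obtained from the $\mathbb P^1$-fibres hold.
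3. We prove the remaining inequalities by considering the one that would fail by the most (§6). This treats all strata together, and reproves the Hilbert case of Koskivirta's bound.

Several ingredients have precedents. The linear forms in §3 come from [DK, §6] and, up to conventions, from [Ko]. Dividing iterates of Frobenius or Verschiebung by powers of $p$ is familiar from [TX] and [GN], and a footnote in [DK] observes that their maps between strata could be constructed by Dieudonné theory. The relation in Lemma 2 corresponds to [DK, Proposition 8.1], which is deduced there from [TX]. Playing such relations against ampleness is the "Raynaud trick" of [Oo] and [GO]. Dividing by Hasse invariants and then restricting to smaller strata is the method of [GK], [DK1] and [Ko].

The later results of [DK] on minimal cones are not treated here.

## 2. Standard facts

Apart from basic algebraic geometry, we use only the following.

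**(A) Strata** ([GO]; see also [RX, Theorem 3.10]). Each $X_T$ is nonempty and smooth of pure dimension $|S|$. It is projective if $T\ne\emptyset$.

**(B) Minimal compactification** ([Ch, Theorem 4.3]). The bundle $\bigotimes_\beta\omega_\beta$ is ample on $X$, and $X$ is the complement of finitely many cusps in a projective scheme.

Since $d>1$, it follows that every closed point of $X$ lies on a projective curve in $X$. Indeed, take a curve through the point inside a hyperplane section that misses the cusps.

**(C) Dieudonné theory** ([BBM], [Ra]). The first de Rham cohomology of the universal abelian scheme is a sum of rank two bundles $\mathcal H_\beta\supset\omega_\beta$. The polarization gives $\mathcal H_\beta/\omega_\beta\cong\omega_\beta^{-1}$. Each $\mathcal H_\beta$ is the value on $X$ of a locally free crystal $\mathbb D_\beta$ over $W=W(\overline{\mathbb F}_p)$. Frobenius and Verschiebung are maps
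$$\Phi:\mathbb D_{\beta-1}^{(p)}\to\mathbb D_\beta,\qquad V:\mathbb D_\beta\to\mathbb D_{\beta-1}^{(p)},\qquad \Phi V=p,\quad V\Phi=p,$$
where $(p)$ denotes pullback by absolute Frobenius. On de Rham cohomology we have equalities of line subbundles
$$\operatorname{im}V=\ker\Phi=\omega_{\beta-1}^{(p)}\subset\mathcal H_{\beta-1}^{(p)},\qquad \ker V=\operatorname{im}\Phi\subset\mathcal H_\beta .$$
All this commutes with base change. By definition, $\mathbf h_\beta$ is the map $V:\omega_\beta\to\omega_{\beta-1}^{p}$.

**(D) Crystals on smooth schemes** ([BO, §§6–7]). Locally free crystals on a smooth affine $\overline{\mathbb F}_p$-scheme are equivalent to vector bundles with integrable, topologically quasi-nilpotent connection on a smooth formal lift over $W$.

Such bundles have no $p$-torsion. Hence a map of locally free crystals on a smooth scheme $Y$ whose value on $Y$ is zero is uniquely divisible by $p$: divide on local lifts, and glue by uniqueness.

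## 3. The inequalities to be proved

For $\beta\in S$, define a short sum and a long sum:
$$\ell_\beta(\kappa)=\sum_{i=0}^{\mu_\beta-1}\epsilon(\beta+i)\,p^i\,k_{\beta+i},\qquad 
L_\beta(\kappa)=\sum_{i=0}^{m_\beta-1}\epsilon(\beta+i)\,p^i\,k_{\beta+i}.$$
On an orbit that meets $S$, we have $\epsilon(\tau-1)=-\epsilon(\tau)$ for $\tau\in T$, and $\epsilon(\tau-1)=1$ for $\tau\in S$. Therefore
$$\ell_\beta(b_\tau)=L_\beta(b_\tau)=0\quad(\tau\in T),\qquad L_\beta(h_\tau)\ge0\quad(\tau\in S).\tag{1}$$

The only index of $S$ that occurs in $\ell_\beta$ is $\beta$. Also, $\gamma^*$ is either $\gamma$ or a positive element of the orbit of $\gamma$. So **if $\beta$ is negative or $\beta^+=\beta$**, then
$$\gamma^*\neq\beta\quad\text{and}\quad \ell_\beta(f_\gamma)=0\qquad\text{for all }\gamma\in S\setminus\{\beta\}.\tag{2}$$

**Lemma 1.** *If $\ell_\beta(\kappa)\ge0$ for all negative $\beta\in S$, and $L_\beta(\kappa)\ge0$ for all $\beta\in S$, then $\kappa\in\mathcal D_T$.*

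*Proof.* Put $\Lambda_\beta=\ell_\beta$ for negative $\beta$, and $\Lambda_\beta=L_{\beta^+}$ for positive $\beta$. We claim that $\Lambda_\beta(f_\gamma)$ is zero for $\gamma\ne\beta$ and positive for $\gamma=\beta$. For negative $\beta$, this follows from (2) and $\ell_\beta(f_\beta)\ge p^{n_\beta}$.

Let $\beta$ be positive. We may assume that $\gamma$ lies in its orbit. Number the orbit $0,\dots,m_\beta-1$, starting at $\beta^+$, so that the last element of $S$ in the list is $\beta$. Let $\gamma$ have position $i$. Then $\gamma^*$ is positive, and its position is $j=i+n_\gamma$ if $\gamma\ne\beta$, and $j=i+n_\gamma-m_\beta$ if $\gamma=\beta$. Since $\Lambda_\beta(f_\gamma)=p^{i+n_\gamma}-p^j$, the claim follows.

The $b_\tau$ with $\tau\in T$ are linearly independent, because $b_\tau\equiv e_\tau \pmod p$. By (1), every $\Lambda_\beta$ kills them. So together with the $f_\beta$ they form a basis of $\mathbb Q^{\mathbb B}$. In this basis, the coefficient of $f_\beta$ in $\kappa$ is $\Lambda_\beta(\kappa)/\Lambda_\beta(f_\beta)\ge0$. ∎

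## 4. The forms

We work on $X_T$. Let $\tau\in T$. Since $V$ kills $\omega_\tau$, fact (C) gives $\omega_\tau=\ker V=\operatorname{im}\Phi$. This has two consequences.

First, $V$ identifies $\mathcal H_\tau/\omega_\tau\cong\omega_\tau^{-1}$ with $\omega_{\tau-1}^p$. Thus
$$\omega^{b_\tau}\cong\mathcal O_{X_T}\qquad(\tau\in T).\tag{3}$$

Second, the maps
$$V^2:\mathbb D_{\tau+1}\to\mathbb D_{\tau-1}^{(p^2)},\qquad \Phi^2:\mathbb D_{\tau-1}^{(p^2)}\to\mathbb D_{\tau+1}$$
vanish on de Rham cohomology. Indeed, in each composite the first map has image $\omega_\tau^{(p)}$, which the second map kills. By (A) and (D), both composites are divisible by $p$. The quotients $V^2/p$ and $\Phi^2/p$ are mutually inverse, since $\Phi V=p$ and $V\Phi=p$. Evaluating on $X_T$ gives
$$\mathcal H_{\tau+1}\cong\mathcal H_{\tau-1}^{(p^2)}\qquad(\tau\in T).\tag{4}$$

**Lemma 2.** *For each $\beta\in S$ there is a form $\mathbf f_\beta$ of weight $f_\beta$ on $X_T$ with the following property. If $C$ is an integral projective curve mapping to $X_T$, and $\mathbf f_\beta$ is identically zero or nowhere zero on $C$, then*
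$$|\deg_C\omega_{\beta^*}|=p^{n_\beta}\,|\deg_C\omega_\beta|.\tag{5}$$
*If $T=\emptyset$, then $\mathbf f_\beta=\mathbf h_{\beta+1}$.*

*Proof.* Write $n=n_\beta$. In the walk $\beta\to\beta^+\to\beta^{++}\to\dots\to\beta^*$, of total length $n$, every step after the first starts at a negative element and so has even length. Hence $(-1)^{n-1}=\epsilon(\beta)$, and $\beta^*-j\in T$ for every odd $j$ with $0<j<n$.

We can therefore apply (4) successively at $\tau=\beta^*-1,\ \beta^*-3,\dots$. This gives a surjection
$$\mathcal H_{\beta^*}\cong\mathcal H_{\beta+1}^{(p^{n-1})}\xrightarrow{\ V\ }\omega_\beta^{p^n}\qquad\text{if $n$ is odd},$$
$$\mathcal H_{\beta^*}\cong\mathcal H_{\beta}^{(p^{n})}\longrightarrow(\mathcal H_\beta/\omega_\beta)^{(p^n)}\cong\omega_\beta^{-p^n}\qquad\text{if $n$ is even}.$$
In both cases the target is $\mathcal M=\omega_\beta^{\epsilon(\beta)p^n}$. Define $\mathbf f_\beta:\omega_{\beta^*}\to\mathcal M$ to be the restriction of this surjection. It is a form of weight $f_\beta$, and it equals $\mathbf h_{\beta+1}$ when $n=1$.

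If $\mathbf f_\beta$ is nowhere zero on $C$, then $\mathcal M\cong\omega_{\beta^*}$ on $C$. If it is identically zero on $C$, the surjection induces $\mathcal M\cong\mathcal H_{\beta^*}/\omega_{\beta^*}\cong\omega_{\beta^*}^{-1}$ on $C$. Either way (5) holds. ∎

## 5. Cutting down to a curve

**Proposition 3.** *Let $Y$ be a connected component of $X_T$, and let $\beta\in S$.*

*(a) The form $\mathbf f_\beta$ is not identically zero on $Y$, and $\mathbf h_{\beta^+}$ has a zero on $Y$.*

*(b) If $\beta$ is negative or $\beta^+=\beta$, then the weight $\kappa$ of every nonzero form on $Y$ satisfies $\ell_\beta(\kappa)\ge0$.*

*Proof.* Let $s$ be a nonzero form of weight $\kappa$ on $Y$; for (a), take $s=1$.

**The curve.** We construct an integral projective curve $C$, with a finite morphism to $Y$, such that:

- (i) for each $\gamma\in S\setminus\{\beta\}$, the form $\mathbf f_\gamma$ is identically zero or nowhere zero on $C$;
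- (ii) $C$ carries a nonzero form of some weight $\kappa'\in N\kappa+\sum_{\gamma\ne\beta}\mathbb Zf_\gamma$, with $N>0$.

Start with the normal variety $Z=Y$ and the form $s$, and treat the $\gamma\in S\setminus\{\beta\}$ in turn. If $\mathbf f_\gamma$ is identically zero or nowhere zero on $Z$, do nothing. Otherwise, choose a component $E$ of its zero divisor that minimizes $a/c$, where $a=\operatorname{ord}_E s$ and $c=\operatorname{ord}_E\mathbf f_\gamma$. The form $s^c/\mathbf f_\gamma^{\,a}$ has no pole along any prime divisor, so it is regular on $Z$. It is not identically zero on $E$. Replace $Z$ by the normalization of $E$, and $s$ by the pullback of this form.

At the end, $Z$ is finite over $Y$ and satisfies (i) and (ii). It has positive dimension, since $\dim Y=|S|$ and we cut at most $|S|-1$ times. By (A), it is projective if $T\neq\emptyset$. If $T=\emptyset$, then either we have cut by a partial Hasse invariant, so that $Z$ is again projective, or $Z$ is a component of $X$ and (B) applies. In every case $Z$ contains an integral projective curve $C$ through a point where $s\ne0$, as required.

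**Degrees on the curve.** Let $\delta$ be the linear form $\lambda\mapsto\deg_C\omega^\lambda$, and put $\delta_\alpha=\delta(e_\alpha)$. By (3), $\delta_\tau=-p\,\delta_{\tau-1}$ for $\tau\in T$. So $\delta_\alpha=0$ on orbits contained in $T$, and
$$\delta=\sum_{\gamma\in S}\epsilon(\gamma)\,\delta_\gamma\,\ell_\gamma.\tag{6}$$
By ampleness, $\delta(\mathbf 1)>0$, where $\mathbf 1=\sum_\alpha e_\alpha$. Hence $M=\max_{\gamma\in S}|\delta_\gamma|$ is positive. By (i) and (5),
$$|\delta_\gamma|=p^{-n_\gamma}|\delta_{\gamma^*}|<M\qquad(\gamma\in S\setminus\{\beta\}).\tag{7}$$
Therefore $|\delta_\beta|=M$.

(a) Since $|\delta_\beta|=M>0$, relation (5) fails for $\beta$. So $\mathbf f_\beta$ is not identically zero on $C$. Also $\delta(h_{\beta^+})=\pm p^{\mu_\beta}\delta_\beta-\delta_{\beta^+}\ne0$, so $\mathbf h_{\beta^+}$ has a zero on $C$.

(b) By (2), the set $S\setminus\{\beta\}$ is stable under $\gamma\mapsto\gamma^*$. Iterating (7) gives $\delta_\gamma=0$ for every $\gamma$ in this set. So (6) reads $\delta=t\,\ell_\beta$ for some $t$. We have $t>0$, because $\delta(\mathbf 1)>0$ and
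$$\ell_\beta(\mathbf 1)=p^{\mu_\beta-1}-p^{\mu_\beta-2}+\dots\pm1>0.$$
Finally, (ii) and (2) give $0\le\delta(\kappa')=tN\,\ell_\beta(\kappa)$. ∎

## 6. The minimum argument

**Proposition 4.** *The weight $\kappa$ of every nonzero form on $X_T$ satisfies $L_\beta(\kappa)\ge0$ for all $\beta\in S$.*

*Proof.* We use induction on $|S|$; for $S=\emptyset$ there is nothing to prove. Let $s$ be a nonzero form of weight $\kappa$ on a component $Y$ of $X_T$.

The map $\beta\mapsto\beta^+$ permutes $S$. So by Proposition 3(a), every $\mathbf h_\tau$ with $\tau\in S$ has a zero on $Y$. Each division of $s$ by such a form strictly decreases the effective divisor of $s$, so only finitely many successive divisions are possible. Since $L_\beta(h_\tau)\ge0$ by (1), we may assume that no such $\mathbf h_\tau$ divides $s$. Then $s$ has nonzero restriction to $Y\cap X_{T\cup\{\tau\}}$, a union of components of $X_{T\cup\{\tau\}}$, for every $\tau\in S$.

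Choose $\beta\in S$ with $L_\beta(\kappa)$ minimal, and suppose that $L_\beta(\kappa)<0$. Write $\mu=\mu_\beta$ and $m=m_\beta$. If $\beta^+=\beta$, then $L_\beta=\ell_\beta$, which contradicts Proposition 3(b). So $\beta^+\ne\beta$, and $\mu<m$.

Adding $\beta^+$ to $T$ increases $\mu_\alpha$ by $\mu_{\beta^+}$ for $\alpha=\beta,\dots,\beta+\mu-1$, and changes no other $\mu_\alpha$. It therefore multiplies the first $\mu$ terms of $L_\beta$ by $-\epsilon(\beta^+)$ and leaves the others unchanged. The induction hypothesis for $T\cup\{\beta^+\}$ thus gives
$$L_\beta(\kappa)-\bigl(1+\epsilon(\beta^+)\bigr)\ell_\beta(\kappa)\ge0.$$
As $L_\beta(\kappa)<0$, this forces $\epsilon(\beta^+)=1$ and $\ell_\beta(\kappa)\le\frac12L_\beta(\kappa)$.

Moving the first $\mu$ terms of the long sum to its end, we obtain
$$p^{\mu}L_{\beta^+}(\kappa)=L_\beta(\kappa)+(p^m-1)\,\ell_\beta(\kappa)\le\frac{p^m+1}{2}\,L_\beta(\kappa)<p^{\mu}L_\beta(\kappa).$$
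The last inequality holds because $2p^\mu\le p^m$ and $L_\beta(\kappa)<0$. This contradicts the minimality of $L_\beta(\kappa)$. ∎

**Proof of the Theorem.** Let $Y$ be a connected component of $X_T$. By (3) and Proposition 3(a), it carries nonzero forms of weights $\pm b_\tau$ for $\tau\in T$, and $f_\beta$ for $\beta\in S$. So its cone of weights contains $\mathcal D_T$.

Conversely, by Propositions 3(b) and 4, the weight of any nonzero form on $Y$ satisfies the hypotheses of Lemma 1, and so lies in $\mathcal D_T$. Thus every component has cone of weights $\mathcal D_T$, and $\mathcal C_T=\mathcal D_T$. ∎

## 7. The larger generating set

In [DK, Definition 4.3], the cone $\mathcal D_T$ is defined by a larger set of generators. These are the $\pm b_\tau$ with $\tau\in T$, and the vectors
$$g=p^ne_\alpha-e_{\alpha+n},\qquad 0<n\le m_\alpha,\quad \alpha+n\in S,$$
where either $\alpha$ is a positive element of $S$ or $\alpha-1$ is a negative one. We check that they span the same cone as ours.

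In both cases $\epsilon(\alpha)=1$. Let $\beta\in S$. If $\alpha$ is not in the orbit of $\beta$, then $L_\beta(g)=\ell_\beta(g)=0$. If $\alpha=\beta+i$ with $0\le i<m_\beta$, then
$$L_\beta(p^ne_\alpha)=p^{n+i}\ge|L_\beta(e_{\alpha+n})|,$$
so $L_\beta(g)\ge0$. For negative $\beta$ we also have $\ell_\beta(e_\alpha)\ge0\ge\ell_\beta(e_{\alpha+n})$, so $\ell_\beta(g)\geq 0$. By Lemma 1, $g\in\mathcal D_T$.

Conversely, if $\beta$ is positive, then $f_\beta$ is one of the vectors $g$. If $\beta$ is negative, then $\beta+1\in T$, and
$$f_\beta+p^{n_\beta-1}b_{\beta+1}=p^{n_\beta-1}e_{\beta+1}-e_{\beta^*}$$
is one of them. So the two descriptions agree, and both equalities of [DK, Theorem 7.6] are proved.
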